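\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\cb}{\mathcal B}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\ci}{\mathcal I}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\co}{\mathcal O}
\newcommand{\ct}{\mathcal T}
\newcommand{\sL}{\mathsf L}
\newcommand{\sO}{\mathsf O}
\newcommand{\sR}{\mathsf R}
\newcommand{\su}{\mathsf u}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title{Endpoint distribution of non-crossing directed polymers in $1+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the joint density of the endpoints and energies of any number of mutually avoiding point-to-line polymers at zero temperature, in the KPZ scaling limit. The endpoints attach a position to each point of the GOE Airy process, and we express all finite-dimensional densities of this marked process through Fredholm determinants. For one polymer we recover the formula of Moreno Flores, Quastel and Remenik.
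\end{abstract}

\maketitle

\section{Introduction}

Fix an even integer $n$, put $\theta=n^{1/3}$, and give the cells $(i,j)$, $1\le i\le j\le n$, independent exponential weights $\omega(i,j)$ of rate $2\theta$. A \emph{path} starts at $(1,n)$, takes steps $(1,0)$ or $(0,-1)$, and stops at a diagonal cell $(s,s)$. We call $s$ its endpoint. For $S\subset\{1,\dots,n\}$ let $L_n(S)$ be the largest weight of a union of paths, one ending at each $s\in S$, with every cell counted once. The paths can be taken disjoint once they have left the corner, so
\[M_k=\max_{|S|=k}L_n(S),\qquad M_0=0,\]
is the ground state energy of $k$ non-crossing polymers with free endpoints. The maximizing sets are nested (Lemma \ref{lem:nest}): they have the form $\{s_1,\dots,s_k\}$ for a single random permutation $s$. Thus the $k$-th polymer brings one new endpoint and one energy increment, which we rescale as
\[\ct^n_k=\theta^{-2}(s_k-n/2),\qquad \ce^n_k=M_k-M_{k-1}-\theta^2 .\]

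To describe the limit, let $\mathcal A_1>\mathcal A_2>\cdots$ be the stationary Airy line ensemble \cite{CH}, whose top line is the Airy$_2$ process. Set $\cb_j(t)=\mathcal A_j(t)-t^2$ and $\cb_0=0$. For $u=(u_1\le\dots\le u_k)$ define
\begin{equation}\label{eq:L}
\cl(u)=\max\sum_{j=1}^k\sum_{i=1}^{k+1-j}(\cb_j-\cb_{j-1})(u^j_i),
\end{equation}
where the maximum is over arrays with $u^1=u$ and $u^j_i\le u^{j+1}_i\le u^j_{i+1}$. By Dauvergne and Zhang \cite{DZ}, this is the largest length of $k$ disjoint paths in the directed landscape from the origin to the points $u_i$ at time one. Let $\cm_k$ be the maximum of $\cl$ over all $u$ with $k$ coordinates, and put $\cm_0=0$ and $\ce_k=\cm_k-\cm_{k-1}$.

\begin{thm}\label{thm:conv}
Almost surely there are distinct reals $\ct_1,\ct_2,\dots$ such that, for every $k$, the increasing rearrangement of $(\ct_1,\dots,\ct_k)$ is the only point where $\cm_k$ is attained. For each $k$, $(\ct^n_a,\ce^n_a)_{a\le k}\to(\ct_a,\ce_a)_{a\le k}$ in distribution. The sequence $(4^{1/3}\ce_a)_{a\ge1}$ is the GOE Airy point process in decreasing order.
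\end{thm}

The pair $(\ct_1,\ce_1)$ consists of the argmax and the maximum of the Airy$_2$ process minus a parabola. It was studied by Johansson \cite{Jo}, and its density is the main result of Moreno Flores, Quastel and Remenik \cite{MQR}. Our main result is the density of $(\ct_a,\ce_a)_{a\le k}$ \emph{for every $k$}.

The formula needs some notation. Every contour integral includes a factor $1/(2\pi\mathrm i)$ per variable. Let $C_r$ be the wedge $\{r+ye^{\pm\mathrm i\pi/3}:y\ge0\}$, oriented upward. Write $\Delta(z)=\prod_{i<j}(z_j-z_i)$, let $z^{(i)}$ be $z$ with coordinates $i$ and $i+1$ exchanged, and let
\[\p_iF(z)=\frac{F(z)-F(z^{(i)})}{z_i-z_{i+1}}\]
be the divided difference.

Fix $m\in\rr$ and distinct $t_1,\dots,t_k$. Let $\sigma$ be the permutation for which $\hat t_b=t_{\sigma(b)}$ increases in $b$. Transform the list $(1,\dots,k,k',\dots,1')$ into $(\sigma(1),\sigma(1)',\dots,\sigma(k),\sigma(k)')$ by a shortest sequence of exchanges of neighbours. If the $j$-th exchange is at positions $i_j,i_j+1$, set
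\[\cd_\sigma=\p_{i_1}\p_{i_2}\cdots\p_{i_{k(k-1)}},\]
acting on functions of $\xi\in\mathbb C^{2k}$. By the braid relations this depends only on $\sigma$. It is the identity for $k=1$. For $k=2$ it is $\p_3\p_2$ if $t_1<t_2$ and $\p_1\p_2$ otherwise.

For $\ep\in\mathbb C^k$ and $1\le b\le k$ put $q_b(z)=(z-\xi_{2b-1})(z-\xi_{2b})$ and
\begin{equation}\label{eq:U}
U_bF(z)=q_b(z)F(z)+\int_{C_{2k+1+b}}dv\,2v\,e^{\hat t_b(z^2-v^2)}\Big[\frac{q_b(z)}{z^2-v^2}-\ep_bz\Big]F(v).
\end{equation}
Let $U=U_1\cdots U_k$, and let $Q$ be multiplication by $q_1\cdots q_k$. For $\kappa_a\in C_a$ and $\nu_a\in C_{k+a}$, $1\le a\le k$, put
\[\phi_r(z)=e^{z^3/3-(m+r)z},\qquad\tilde\phi_r(z)=\frac{\phi_r(z)}{\prod_a(z-\nu_a)},\]
and define a kernel on $L^2(0,\infty)$ by
\begin{equation}\label{eq:K}
K(r,r')=\int_{C_{2k+1}}dz\,\frac{\phi_r(z)}{\prod_a(\kappa_a-z)}\Big[U\tilde\phi_{r'}(z)-(U-Q)\tilde\phi_{r'}(-z)\Big].
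\end{equation}
Finally, let $\tau(\xi;\kappa,\nu)=\p_{\ep_1}\cdots\p_{\ep_k}\det(I-K)\big|_{\ep=0}$ and $\xi^0=(-\kappa_1,\dots,-\kappa_k,\nu_k,\dots,\nu_1)$. For $x_1>\dots>x_k>m$ define
\begin{equation}\label{eq:f}
f_m(t,x)=(-1)^{k(k+1)/2}\int d\kappa\,d\nu\,\Delta(\kappa)\Delta(\nu)\,e^{-\sum_a(x_a-m)(\kappa_a+\nu_a)}\,(\cd_\sigma\tau)(\xi^0;\kappa,\nu).
\end{equation}
All these integrals, and the Fredholm series, converge absolutely.

\begin{thm}\label{thm:main}
Let $k\ge1$ and $m\in\rr$. For every Borel set $A$ of pairs $(t,x)$ with $x_1>\dots>x_k>m$,
\[\pp\big((\ct_a,\ce_a)_{a\le k}\in A,\ \ce_{k+1}\le m\big)=\int_Af_m(t,x)\,dt\,dx .\]
The joint density of $(\ct_a,\ce_a)_{a\le k}$ is the increasing limit $f(t,x)=\lim_{m\uparrow x_k}f_m(t,x)$.
\end{thm}

Integrating over $x$ and symmetrizing in $t$ gives the law of the $k$ endpoints. Their total energy is $x_1+\dots+x_k$. For $k=1$ the integrals in $\kappa$ and $\nu$ disappear as $m\uparrow x_1$, and what remains is the formula of \cite{MQR} (Section \ref{sec:one}). The proof also gives an exact formula for each $n$ (Proposition \ref{prop:finite}) and a local limit theorem (Lemma \ref{lem:limit}). We treat only a flat terminal line at zero temperature, and we prove convergence only for exponential weights.

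Much is known for one polymer. Schehr \cite{Sc} found a second formula for the density, and Baik, Liechty and Schehr \cite{BLS} proved that the two agree. The tails were studied in \cite{QR,BL}. There are related formulas for the top path among non-intersecting Brownian paths \cite{NR}, for the stationary model \cite{MT}, and for one point of a point-to-point geodesic \cite{Liu}. For several polymers, the scaling limit was constructed in \cite{DZ}, scaling exponents were found in \cite{BGHH}, and Barraquand and Le Doussal \cite{BLD} studied endpoints in a stationary model. We know of no earlier formula for the point-to-line endpoints when $k\ge2$.

The proof in \cite{MQR} perturbs a barrier above the Airy$_2$ process. That approach does not apply directly here, because \eqref{eq:L} contains an optimization over the lower lines. We start instead from a continuous form of Lascoux's non-symmetric Cauchy identity \cite{La,AE}. That identity was applied to last passage times in \cite{AGL,BNN}. What we need from it is that its summation index records the endpoints. The main new step is to integrate out all but $k$ coordinates of that index, using a few local relations for divided differences.

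\section{Derivation of the formula}\label{sec:deriv}

\subsection{The law of all the endpoints}

\begin{lem}\label{lem:nest}
Any $k\le n$ paths are covered by $k$ paths which are disjoint from their $k$-th cell on. Almost surely the sets attaining $M_1,\dots,M_n$ are unique and nested.
\end{lem}

\begin{proof}
Describe a path by the row $\pi(\ell)\in[1,\ell]$ of its $\ell$-th cell, and sort the given paths pointwise, $\pi_1\le\dots\le\pi_k$. Then
\[\pi'_a(\ell)=1\vee\Big[(\ell-k+a)\wedge\max_{b\le a}\big(\pi_b(\ell)+a-b\big)\Big]\]
defines paths which cover them and are strictly ordered for $\ell\ge k$.

Different sets $S$ cover different diagonal cells, which gives uniqueness. For nesting, form a network in which each cell can be crossed by an arc of capacity one and gain $\omega$, or by an arc of infinite capacity and no gain. Join each diagonal cell to a sink by an arc of capacity one. Then $M_k$ is the largest gain of a flow of value $k$. An optimal flow of value $k+1$ arises from one of value $k$ by augmenting along a simple path to the sink \cite[\S9.7]{AMO}. This adds one sink arc and removes none.
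\end{proof}

Put $\lambda_k=M_k-M_{k-1}$, and define $\mu\in\rr_+^n$ by $\mu_{s_k}=\lambda_k$. By the lemma and Greene's theorem, $\lambda$ is the RSK shape of $\omega$ padded with zeros. For vectors with distinct coordinates define entire functions by
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_\mu(z)&=e^{\mu\cdot z}\ \text{ if $\mu$ decreases},&\Phi_{\mu^{(i)}}&=\p_i\Phi_\mu\ \text{ if }\mu_i>\mu_{i+1},\\
\Phi^*_\mu(w)&=e^{\mu\cdot w}\ \text{ if $\mu$ increases},&\Phi^*_{\mu^{(i)}}&=-\p_i\Phi^*_\mu\ \text{ if }\mu_i<\mu_{i+1}.
\end{aligned}
\end{equation}
These are continuous Demazure characters. Their values at $0$ are the degree polynomials of \cite{PS}.

\begin{prop}\label{prop:mu}
The vector $\mu$ has density $(2\theta)^{n(n+1)/2}\,\Phi_\mu(-\theta\mathbf 1)\,\Phi^*_\mu(-\theta\mathbf 1)$ on $\rr_+^n$, where $\mathbf 1=(1,\dots,1)$.
\end{prop}

\begin{proof}
We recall some standard facts \cite{BS}. For a word $\su$ let $P(\su)$ be its insertion tableau, and let $G_k(\su)$ be the largest size of a union of $k$ weakly increasing subwords. This equals the size of the first $k$ rows of $P(\su)$. Match the letters $i+1$ and $i$ of $\su$ as opening and closing brackets, and let $\bar e_i$ change every unmatched $i+1$ into $i$. This map commutes with $P$ and preserves each $G_k$.

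For a partition $\lambda$, the Demazure crystals $B_s(\lambda)$ are defined as follows. The set $B_{\rm id}(\lambda)$ consists of the tableau whose $k$-th row contains only $k$'s. If $i$ precedes $i+1$ in $s$, and $s'$ is $s$ with these two values exchanged, then $B_{s'}=\{P:\bar e_iP\in B_s\}$. By the Demazure character formula \cite{Ka}, if $\chi$ is the character of $B_s$ in variables $X$, then $\p_i(X_i\chi)$ is the character of $B_{s'}$.

Call a set $S$ of size $k$ \emph{tight} for $\su$ if $G_k(\su c_S)=G_k(\su)+kN$. Here $N$ is the length of $\su$ plus one, and $c_S$ lists $S$ in decreasing order with each letter repeated $N$ times. We claim that
\begin{equation}\label{eq:tight}
\{s_1,\dots,s_k\}\text{ is tight for $\su$ for all $k$}\quad\Longrightarrow\quad P(\su)\in B_s .
\end{equation}
Suppose first that $s={\rm id}$. Each of $k$ optimal subwords of $\su c_{\{1,\dots,k\}}$ must use the suffix, and so has no letter above $k$. Hence $\su$ has at least $G_k(\su)$ letters $\le k$ for each $k$, which forces $P(\su)\in B_{\rm id}$.

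Otherwise some $i+1$ precedes $i$ in $s$. Exchange these values to get $s'$. A set $S=\{s_1,\dots,s_k\}$ contains both of them, neither, or only $i+1$. In each case $\bar e_i(\su c_S)=(\bar e_i\su)c_{S'}$ with $S'=\{s'_1,\dots,s'_k\}$. So every $S'$ is tight for $\bar e_i\su$, and \eqref{eq:tight} follows by induction on the number of inversions.

Now take an array of nonnegative integer weights for which all the sets $\{s_1,\dots,s_k\}$ are optimal. Read the columns $j=n,\dots,1$, writing in each the letters $i$ in increasing order, with the weights as multiplicities. The resulting word $\su$ has $G_k(\su)=M_k$. A path with endpoint $a$ gives a weakly increasing subword with letters $\le a$, so optimal sets are tight, and $P(\su)\in B_s$. Exchanging the roles of rows and columns shows that the other RSK tableau lies in $B_{s^*}$, where $s^*_k=n+1-s_k$. Since RSK is injective, at most $|B_s(\lambda)||B_{s^*}(\lambda)|$ such arrays have shape $\lambda$.

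Apply this to $\lfloor\omega/\delta\rfloor$. Each array of shape $\lambda/\delta$ has probability at most $(2\theta\delta)^{n(n+1)/2}e^{-2\theta|\lambda|}$, where $|\lambda|=\sum\lambda_i$. Putting $X_i=e^{\delta z_i}$ in the character formula gives, as $\delta\to0$ and locally uniformly in $\lambda$,
\[\delta^{{\rm inv}(s)}|B_s(\lambda/\delta)|\to\Phi_\mu(0),\qquad\delta^{{\rm inv}(s^*)}|B_{s^*}(\lambda/\delta)|\to\Phi^*_\mu(0).\]
The two exponents add up to $n(n-1)/2$. Almost surely the optimal sets for $\omega$ are optimal for $\lfloor\omega/\delta\rfloor$ when $\delta$ is small. By Fatou's lemma the law of $\mu$ is therefore dominated by the stated density. That density has total mass one, by \eqref{eq:mass} below, whose proof is purely algebraic. So there is equality.
\end{proof}

\subsection{Integrating out the small coordinates}

Fix $h\ge0$, distinct sites $s_1,\dots,s_k$, and $y_1>\dots>y_k\ge0$. Let $J_h(s,y;z,w)$ be the integral of $\Phi_\mu(z)\Phi^*_\mu(w)$ over all $\mu$ with $\mu_{s_a}=h+y_a$ and with the other $n-k$ coordinates in $[0,h]$. For $k=0$ call it $Z_n(h;z,w)$. By \eqref{eq:Phi},
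\begin{equation}\label{eq:J}
J_h=\co\Big[e^{\sum_a(h+y_a)(z_a+w_{n+1-a})}Z_{n-k}(h;z_{k+1},\dots,z_n,w_1,\dots,w_{n-k})\Big].
\end{equation}
Here $\co$ is a product of operators $\p^z_i$ and $-\p^w_i$. The former carry the large coordinates from positions $1,\dots,k$ to their sites, and the latter carry them there from positions $n,\dots,n-k+1$.

To evaluate this we use strings in the three letters $z,w,\xi$. Number the letters of each kind from left to right, and give a string the weight
\[W=\prod_{w_j\text{ before }z_i}\frac1{z_i+w_j}\ \prod_{\xi_a\text{ before }z_i}(z_i-\xi_a)\prod_{\xi_a\text{ before }w_j}\frac1{-w_j-\xi_a}.\]
Introduce the blocks $\sL=z\xi$, $\sO=wz$ and $\sR=\xi w$. The following relations are in the spirit of the Yang--Baxter relations of Fomin and Kirillov \cite{FK}.

\begin{lem}\label{lem:moves}
Inside any longer string, with each divided difference acting on the two displayed letters of its kind,
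\begin{gather*}
\p^zW(\sL\sO)=W(\sO\sL),\qquad-\p^wW(\sO\sR)=W(\sR\sO),\qquad W(\sL\sR)=\p^\xi W(\sR\sL),\\
\p^zW(\sL\sL)=\p^\xi W(\sL\sL),\qquad-\p^wW(\sR\sR)=\p^\xi W(\sR\sR).
\end{gather*}
Also $\p^zW(z\sO)=W(\sO z)$ and $-\p^wW(\sO w)=W(w\sO)$.
\end{lem}

\begin{proof}
The factors involving undisplayed letters agree on both sides and are symmetric in the displayed letters of each kind. So we may ignore them. The last two identities are immediate. For the first three, use
\begin{align*}
W(\sL\sO)&=\frac1{z_2+w_1}+\frac1{-w_1-\xi_1},\qquad W(\sR\sL)=\frac1{z_1+w_1}+\frac1{-w_1-\xi_1},\\
W(\sO\sR)&=\frac1{(z_1+w_1)(-w_2-\xi_1)},
\end{align*}
together with $(z+w_2)(-w_1-\xi)-(z+w_1)(-w_2-\xi)=(w_2-w_1)(z-\xi)$. Finally, $W(\sL\sL)=z_2-\xi_1$, while $W(\sR\sR)$ is $-w_1-\xi_2$ times a function symmetric in $w$ and in $\xi$.
\end{proof}

Let $\Gamma_r$ be the triangle formed by $C_r$ and the line $\operatorname{Re}z=2\theta-r$. We take $n$ so large that $\theta>3k+1$. The triangles with $1\le r\le3k+1$ are then nested and surround $\theta$. The sign $\oint$ denotes counterclockwise integration. Put $\Gamma=\Gamma_{2k+1}$, and for $z,w$ near $-\theta\mathbf 1$ define
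\[\ci F(z,w)=\oint_{(\Gamma\cup-\Gamma)^n}d\zeta\,\frac{\Delta(\zeta)F(\zeta,w)}{\prod_{i\le j}(\zeta_j-z_i)}.\]
This is a continuous relative of the flagged plethysm of \cite{BH}. It has two properties.

First, suppose that $F=G(z_1,\dots,z_k)H(z_{k+1},\dots,z_n)$, with $G$ holomorphic on and inside $\pm\Gamma$. Taking residues in $\zeta_1,\dots,\zeta_k$ in turn gives
\begin{equation}\label{eq:repr}
\ci F=G\cdot\ci H .
\end{equation}

Second, $\ci$ commutes with $\co$. Indeed, $\prod_{l\le j}(\zeta_j-z_l)^{-1}$ equals $\zeta_i-z_{i+1}$ times a function symmetric in $\zeta_i,\zeta_{i+1}$ and in $z_i,z_{i+1}$. So $\p^\zeta_i$ and $\p^z_i$ agree on it. Moreover $\p_i^\zeta$ is self-adjoint for the pairing $\oint d\zeta\,\Delta FG$.

\begin{lem}\label{lem:Z}
With $\Sigma=\sum_j(z_j+w_j)$ we have $Z_n(h;z,w)=\ci\big[e^{h\Sigma}W(\sO^n)\big]$.
\end{lem}

\begin{proof}
We keep $\theta$ fixed and use induction on the number of variables, starting from $Z_0=1$. At $h=0$ both sides vanish, the right side because its integrand is $O(\zeta_n^{-n-1})$ and all poles are enclosed. The $h$-derivative of the left side is $\sum_sJ_h(s,0;z,w)$, with $k=1$. By \eqref{eq:J}, the induction hypothesis, \eqref{eq:repr} and Lemma \ref{lem:moves}, the term with index $s$ equals
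\[\co\,\ci\big[e^{h\Sigma}W(z\sO^{n-1}w)\big]=\ci\big[e^{h\Sigma}W(\sO^{s-1}zw\,\sO^{n-s})\big]=\ci\big[(z_s+w_s)e^{h\Sigma}W(\sO^n)\big].\]
The sum over $s$ is the derivative of the right side.
\end{proof}

Given functions $g_1,\dots,g_n$, define $n\times n$ matrices by
\[A^\pm_{ij}=\oint_{\pm\Gamma}dz\,(z-\theta)^{i-1}e^{h(z-\theta)}g_j(z).\]
Put $E(z)=z^2-\theta^2$ and take $g_j=(2\theta/E)^j$. Then $A^+$ is triangular with unit diagonal, and both $A^+$ and $e^{2\theta h}A^-$ are polynomial in $h$. Lemma \ref{lem:Z} gives
\begin{equation}\label{eq:mass}
(2\theta)^{n(n+1)/2}Z_n(h;-\theta\mathbf 1,-\theta\mathbf 1)=\det(A^++A^-)\longrightarrow1\qquad(h\to\infty).
\end{equation}
For this computation $\Gamma$ may be any small loop around $\theta$, so it holds for all $n$.

Now let $k\ge1$ and $y_k>0$, and let $\hat s_b=s_{\sigma(b)}$ be the sites in increasing order. Put $\mathcal N=\prod_{a,j}(\kappa_a-w_j)/(\kappa_a+z_j)$, which is symmetric in $z$ and in $w$. At $\xi=\xi^0$,
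\[\mathcal N\,W(\sL^k\sO^{n-k}\sR^k)=\frac{(-1)^{k(k+1)/2}\,W(\sO^{n-k})}{\prod_{b\le a}(\kappa_a+z_b)(\nu_a+w_{n+1-b})},\]
where $W(\sO^{n-k})$ has the same variables as $Z_{n-k}$ in \eqref{eq:J}. Abbreviate
\[\langle F\rangle=(-1)^{k(k+1)/2}\oint d\kappa\,d\nu\,\Delta(\kappa)\Delta(\nu)e^{-\sum_ay_a(\kappa_a+\nu_a)}F\big|_{\xi=\xi^0},\]
with $\kappa_a\in\Gamma_a$ and $\nu_a\in\Gamma_{k+a}$. Taking residues in turn shows that
\[\big\langle\mathcal NW(\sL^k\sO^{n-k}\sR^k)\big\rangle=e^{\sum_ay_a(z_a+w_{n+1-a})}W(\sO^{n-k}).\]
The points $-\kappa_a$ lie outside $\pm\Gamma$. So \eqref{eq:J}, \eqref{eq:repr} and Lemma \ref{lem:Z} yield
\[J_h=\big\langle\ci\big[e^{h\Sigma}\mathcal N\,\co\,W(\sL^k\sO^{n-k}\sR^k)\big]\big\rangle .\]

Let $\mathsf X$ be the string obtained from $\sO^n$ by replacing the blocks numbered $\hat s_1,\dots,\hat s_k$ by $\sL\sR$. Label the blocks $\sL$ and $\sR$ of $\sL^k\sO^{n-k}\sR^k$ by $1,\dots,k,k',\dots,1'$. We apply $\co$ in two stages.

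In the first stage we put the large coordinates in the order $\sigma$, within the first $k$ positions for $z$ and within the last $k$ for $w$. This uses the relations for $\sL\sL$ and $\sR\sR$. In the second stage we pass to $\mathsf X$ by exchanges $\sL\sO\to\sO\sL$, $\sO\sR\to\sR\sO$ and $\sL\sR\to\sR\sL$, obtained by reversing a bubble sort of $\mathsf X$. The exchanges of the first two kinds use up exactly the remaining factors of $\co$.

By Lemma \ref{lem:moves}, each exchange of two labels produces one $\p^\xi$. No two labels are exchanged twice, and the final list of labels is $(\sigma(1),\sigma(1)',\dots,\sigma(k),\sigma(k)')$. Since $\p^\xi$ commutes with $\p^z$ and $\p^w$, earlier exchanges stand further to the left in the resulting product. Hence
\begin{equation}\label{eq:JX}
J_h=\big\langle\cd_\sigma\,\ci\big[e^{h\Sigma}\mathcal N\,W(\mathsf X)\big]\big\rangle .
\end{equation}

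\subsection{The Fredholm determinant}

The value of $\cd_\sigma F$ at $\xi^0$ involves $F$ only at rearrangements of $\xi^0$, so let $\xi$ be one of these. Set $\hat s_0=0$, $\hat s_{k+1}=n$ and
\[\rho_b(z)=\frac{q_1(z)\cdots q_b(z)}{\prod_a(z+\kappa_a)},\qquad\text{so that}\quad\rho_k(z)=\prod_a(z-\nu_a).\]
No $\rho_b$ has a zero or pole on or inside $\pm\Gamma$. For $\hat s_b<j\le\hat s_{b+1}$ take
\[g_j(z)=\frac{\rho_b(z)}{\rho_b(\theta)}\Big(\frac{2\theta}{E(z)}\Big)^j,\]
and then multiply $g_{\hat s_b}$ by $1+\theta^2\ep_b(z-\theta)/q_b(\theta)$ for $1\le b\le k$. The matrix $A^+$ is still triangular with unit diagonal.

At $w=-\theta\mathbf 1$, a block $\sO$ at a site $j>\hat s_b$ preceding the next marked site contributes $\rho_b(z_j)/(\rho_b(\theta)(z_j-\theta)^j)$ to $\mathcal NW(\mathsf X)$. The block $\sL\sR$ at $j=\hat s_b$ contributes $\rho_{b-1}(z_j)/(\rho_b(\theta)(z_j-\theta)^{j-1})$. Therefore, at $z=w=-\theta\mathbf 1$,
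\begin{equation}\label{eq:wr}
\theta^{2k}(2\theta)^{n(n+1)/2}\,\ci\big[e^{h\Sigma}\mathcal NW(\mathsf X)\big]=\p_{\ep_1}\cdots\p_{\ep_k}\det(A^++A^-).
\end{equation}

Let $F$ be holomorphic on and inside $\Gamma$, except for a pole of order at most $n$ at $\theta$. Let $\Pi F$ be the unique linear combination of the $g_j$ with the same principal part at $\theta$. Put
\begin{equation}\label{eq:T}
TF(v)=-\frac{e^{-hv}}{(\theta-v)^n}\oint_\Gamma dz\,\frac{(\theta+z)^ne^{-hz}}{v+z}\,\Pi F(-z).
\end{equation}
We regard $T$ as an operator on the $n$-dimensional space of principal parts. Evaluating a $v$-integral by its exterior residue at $v=-z$ gives, for $i\le n$,
\[\oint_\Gamma dv\,(v-\theta)^{i-1}e^{hv}\,TF(v)=-\oint_{-\Gamma}dz\,(z-\theta)^{i-1}e^{hz}\,\Pi F(z).\]
Thus $A^+T=-A^-$ in the basis $(g_j)$, and $\det(A^++A^-)=\det(I-T)$.

It remains to compute $\Pi$. The coefficient of $E^{-j}$ in the expansion of $F/\rho_b$ at $\theta$ is
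\[c_{b,j}(F)=\oint dv\,2vE(v)^{j-1}F(v)/\rho_b(v).\]
For $0\le b\le k$ define rational functions
\[P_bF(z)=\sum_{j>\hat s_b}c_{b,j}(F)\frac{\rho_b(z)}{E(z)^j}+\theta^2\ep_b\,c_{b,\hat s_b}(F)\frac{z\rho_{b-1}(z)}{E(z)^{\hat s_b}},\]
where the last term is omitted for $b=0$. We claim that
\begin{equation}\label{eq:Pi}
I-\Pi=(I-P_0)(I-P_1)\cdots(I-P_k).
\end{equation}
The right side fixes holomorphic functions, so it suffices to check that it kills each $g_j$. We have $P_bg_j=0$ whenever $\hat s_b>j$. If $j$ is unmarked and $b$ is the largest index with $\hat s_b<j$, then $P_bg_j=g_j$. If $j=\hat s_b$, then $(I-P_b)g_j$ is a multiple of $\rho_{b-1}E^{-j}$, which $I-P_{b-1}$ kills. This proves \eqref{eq:Pi}.

Put $D(z)=1-z^2/\theta^2$. For $v$ close to $\theta$,
\[\sum_{j>s}\frac{E(v)^{j-1}}{E(z)^j}=\Big(\frac{D(v)}{D(z)}\Big)^s\frac1{z^2-v^2}.\]
So for $b\ge1$ we have $I-P_b=\rho_{b-1}\hat U_b\rho_b^{-1}$, where
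\[\hat U_bF(z)=q_b(z)F(z)-\oint_{\Gamma_{2k+1+b}}dv\,2v\Big(\frac{D(v)}{D(z)}\Big)^{\hat s_b}\Big[\frac{q_b(z)}{z^2-v^2}-\frac{\ep_bz}{D(v)}\Big]F(v)\]
for $\pm z$ outside the contour. With $\hat U=\hat U_1\cdots\hat U_k$ and $\tilde F=F/\rho_k$, identity \eqref{eq:Pi} becomes
\[\Pi F=P_0(\rho_0\hat U\tilde F)-\rho_0(\hat U-Q)\tilde F .\]
If $\varphi$ is holomorphic on and inside $\Gamma$, the residue at $z=v$ gives
\[\oint_\Gamma dz\,\varphi(z)\,P_0(\rho_0H)(-z)=\oint_\Gamma dv\,\varphi(v)\rho_0(-v)H(v).\]
In \eqref{eq:T} we may therefore replace $\Pi F(-z)$ by
\[\frac1{\prod_a(\kappa_a-z)}\Big[\hat U\tilde F(z)-(\hat U-Q)\tilde F(-z)\Big].\]

Now write $(v+z)^{-1}=\int_0^\infty e^{-r(v+z)}dr$. This factors $T$ through $L^2(0,\infty)$, and we may exchange the two factors in the determinant. Conjugating each $\hat U_b$ by the even function $D^{n/2}$ replaces $\hat s_b$ by $\hat s_b-n/2$. Finally set $h=\theta^2+m$, $y_a=x_a-m$ and $t_a=\theta^{-2}(s_a-n/2)$, and reverse all contours. The reversal absorbs the minus signs in $T$ and $\hat U_b$, and does not change the $2k$-fold integral $\langle\cdot\rangle$. Proposition \ref{prop:mu}, \eqref{eq:JX} and \eqref{eq:wr} now give the following.

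\begin{prop}\label{prop:finite}
Let $\theta>3k+1$ and $\theta^2+m\ge0$. Define $f^n_m$ by \eqref{eq:U}--\eqref{eq:f}, replacing each $C_r$ by $\Gamma_r$ oriented clockwise, and making the substitutions
\[\phi_r(z)\to\Big(\frac{\theta+z}{\theta-z}\Big)^{n/2}e^{-(\theta^2+m+r)z},\qquad e^{\hat t_b(z^2-v^2)}\to\Big(\frac{D(v)}{D(z)}\Big)^{\theta^2\hat t_b},\qquad\ep_bz\to\frac{\ep_bz}{D(v)}.\]
Then, for distinct $t_a\in\theta^{-2}(\{1,\dots,n\}-n/2)$ and $x_1>\dots>x_k>m$,
\[\pp\big(\ct^n_a=t_a,\ \ce^n_a\in dx_a\text{ for }a\le k,\ \ce^n_{k+1}\le m\big)=\theta^{-2k}f^n_m(t,x)\,dx .\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:limit}, $f^n_m\to f_m$ locally uniformly on the open set where the $t_a$ are distinct and $x_1>\dots>x_k>m$. Integrate Proposition \ref{prop:finite} against a continuous function with compact support in that set, and apply Theorem \ref{thm:conv}. Since $\ce_{k+1}$ has no atoms and the $\ct_a$ are distinct, this proves the first assertion.

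As $f_m$ is continuous, it follows that $f_m(t,x)$ increases with $m<x_k$. Let $m_j(x)$ be the largest multiple of $2^{-j}$ strictly below $x$. The events $\{\ce_{k+1}\le m_j(\ce_k)\}$ increase to the almost sure event $\{\ce_{k+1}<\ce_k\}$. Monotone convergence gives the second assertion.
\end{proof}

\section{Marginals and uniqueness of the maximizers}\label{sec:marg}

In this section we prove Theorem \ref{thm:conv} and then recover the formula of \cite{MQR}.

\subsection{The energies}

Reflect $\omega$ in the diagonal and double the diagonal weights. The RSK shape of the resulting square array is $2\lambda$. For geometric weights of parameter $p^2$, Baik and Rains \cite{BR} showed that this shape has law proportional to the Schur function $s_{2\lambda}(p,\dots,p)$. In the exponential limit, $\lambda$ therefore has density proportional to $|\Delta(\lambda)|e^{-2\theta|\lambda|}$. So $4\theta\lambda$ is the spectrum of a real Wishart matrix with parameters $n$ and $n+1$. By the soft edge limit \cite{RRV}, the variables
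\[\frac{4\theta\lambda_a-4n}{2^{4/3}n^{1/3}}=4^{1/3}\ce^n_a\]
converge jointly to the GOE Airy points. These are almost surely distinct, and their laws have no atoms.

\subsection{The maximizers}

\begin{lem}\label{lem:uniq}
Almost surely $\cm_k$ is attained at exactly one point, and the coordinates of that point are distinct.
\end{lem}

\begin{proof}
We have $\cl(u)\le\sum_i\cb_1(u_i)$. By stationarity and Borel--Cantelli, $\cb_1(t)+t^2/2$ is bounded above. So the maximum is attained. The sum in \eqref{eq:L} is a sum of functions of single entries, and interlacing arrays are closed under $\vee$ and $\wedge$. Hence if $u$ and $u'$ are maximizers, so are $u\vee u'$ and $u\wedge u'$.

As in \cite{Pi}, consider the convex function $c\mapsto\max_u[\cl(u)+2c\sum u_i]$. The ensembles $(\cb_j(t)+2ct)_{j\ge1}$ and $(\cb_j(t-c)+c^2)_{j\ge1}$ have the same law. So the probability of differentiability at $c$ does not depend on $c$, and by Fubini it is one. All maximizers therefore have the same coordinate sum, which forces $u\vee u'=u\wedge u'$.

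Suppose that $u_a=u_{a+1}=v$, so that also $u^2_a=v$ in an optimal array. Let $X$ be the sum of $\cb_j-\cb_{j-1}$ over the entries $u^j_i$ equal to $v$. These entries can be moved together, so $v$ is a local maximum of $X$. One of them can be increased alone, so some $Y=\cb_j-\cb_{j-1}$ satisfies $Y(v+\eta)\le Y(v)$ for all small $\eta>0$. The combinations $X$ and $Y$ are not proportional, since $X$ involves both $j=1$ and $j=2$.

There are finitely many possible pairs $(X,Y)$. By the Brownian Gibbs property \cite{CH}, it suffices to exclude each one for independent Brownian motions. In that case $Y=cX+X'$, where $X'$ is a nondegenerate Brownian motion independent of $X$. Every local maximum $v$ of $X$ is its argmax on a rational interval, and the path after it is a rescaled negative meander \cite{De}. So there are $\eta_i\downarrow0$, determined by $X$, with $X(v)-X(v+\eta_i)=O(\sqrt{\eta_i})$. Given $X$, Blumenthal's law yields $\limsup_i(X'(v+\eta_i)-X'(v))/\sqrt{\eta_i}=\infty$. This contradicts the inequality for $Y$.
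\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Use the coordinates $(p,q)=(i,n+1-j)$, and extend the weights to the quadrant. Call $p+q$ the \emph{level} of a cell and $(p-q)/(2\theta^2)$ its \emph{position}. The terminal line is level $n+1$. We center the weight of a path by subtracting $1/\theta$ for each level it crosses.

Fix $R>1$. Let $H^\pm_n(u)$ be the centered $k$-path passage time from the corner to the cells with positions $u$ on the row $q=n/2\pm\lfloor3R\theta^2\rfloor$. By the RSK isometry \cite{NY,DNV2}, it is given by \eqref{eq:L} with the $\cb_j$ replaced by the rescaled RSK lines along that row, up to shifts of the arguments by a bounded number of lattice units. These lines converge in law to the $\cb_j$, locally uniformly \cite{DNV1}. So each of $H^+_n$ and $H_n^-$ converges to $\cl$, locally uniformly and jointly in $k$.

Let $Y^-_n$ be the maximum of $H_n^-$ over positions in $[-R,R]$. Let $Y^+_n$ be the maximum of $H^+_n$ over positions within $\theta^{-1/2}$ of that interval. Applying Lemma \ref{lem:ext} twice gives $Y_n^-\le Y^+_n+o(1)$ with probability tending to one. The two sides have the same limit law, so $Y_n^+-Y^-_n\to0$ in probability.

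Let $u^n$ be the vector of positions of the optimal $k$ endpoints on the terminal line. If $u^n\in[-R,R]^k$, the same lemma gives, outside an event of vanishing probability,
\[Y_n^--o(1)\le M_k-k\theta^2\le H_n^+(\tilde u^n)+o(1)\le Y^+_n+o(1)\]
for some $\tilde u^n=u^n+o(1)$. Thus $\tilde u^n$ maximizes $H^+_n$ on its window up to $o(1)$, and $M_k-k\theta^2$ is the maximum up to $o(1)$.

The sequence $u^n$ is tight. Indeed, every optimal endpoint $s$ satisfies
\[L_n(\{s\})-\theta^2\ge(M_k-k\theta^2)-(k-1)(M_1-\theta^2).\]
The right side is tight by the Wishart limit, so \eqref{eq:far} applies. Letting $n\to\infty$ and then $R\to\infty$, and using Lemma \ref{lem:uniq}, we find that the maximizers and maxima converge in law to those of $\cl$, jointly in $k$. The limiting maximizers have distinct coordinates and are limits of nested sets, so they are nested. The theorem follows.
\end{proof}

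\subsection{One polymer}\label{sec:one}

For $k=1$ and $\xi=(-\kappa,\nu)$ the kernel \eqref{eq:K} is
\begin{multline*}
K(r,r')=\int_{C_3}dz\,\phi_r(z)\phi_{r'}(z)\frac{\kappa+z}{\kappa-z}\\
+\int_{C_3}dz\int_{C_4}dv\,\frac{4zv\,\phi_r(z)\phi_{r'}(v)e^{t(z^2-v^2)}}{(\kappa-z)(\nu-v)}\Big[\ep+\frac{\nu-\kappa}{z^2-v^2}\Big].
\end{multline*}
Write it as $K_0+\ep K_1$. For $\kappa,\nu$ on or to the left of $C_2$, the function $\tau$ is holomorphic and $\kappa\nu\tau$ is bounded, by \eqref{eq:ratio}. As $\kappa,\nu\to\infty$ in that region, $K_0\to B$ and $\kappa\nu K_1\to\Psi=\psi_t\otimes\psi_{-t}$, where
\[B(r,r')=2^{-1/3}\Ai\big(2^{-1/3}(r+r'+2m)\big),\qquad\psi_t(r)=2e^{rt}(t\Ai+\Ai')(r+m+t^2).\]
Put $y=x-m$, move both contours in \eqref{eq:f} to $y^{-1}C_{-1}$, and let $y\downarrow0$. Since $\int_{C_{-1}}e^{-a}da/a=-1$ and $\Psi$ has rank one, dominated convergence gives
\[f(t,x)=-\lim\kappa\nu\tau=\det(I-B+\Psi)-\det(I-B)\qquad\text{at }m=x .\]
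After the change of variables $r\mapsto2^{1/3}r$, this is Theorem 2 of \cite{MQR}.

\appendix
\section{Technical estimates}

\begin{lem}\label{lem:limit}
On the set where the $t_a$ are distinct and $x_1>\dots>x_k>m$, the expression \eqref{eq:f} converges absolutely and is continuous, and $f^n_m\to f_m$ locally uniformly.
\end{lem}

\begin{proof}
Consider the triangle with sides on the rays $v=ye^{\pm\mathrm i\pi/3}$ and on the line $\operatorname{Re}v=2$. Let $g(v)=\operatorname{Re}(\operatorname{artanh}v-v)$. On the rays,
\[|1-v^2|^2=1+y^2+y^4,\qquad\frac{dg}{dy}=-\frac{y^2(1+y^2/2)}{1+y^2+y^4}.\]
On the third side, $|1-v^2|\ge3$ and $g\le\frac12\log3-2$. So $g(v)\le-c|v|^3$ and $\log|1-v^2|\ge c|v|^2$ on the whole triangle.

Each $\theta^{-1}\Gamma_r$ lies within $O(1/\theta)$ of this triangle. Near the triangle, the gradients of the two functions are $O(|v|^2)$ and $O(|v|)$ respectively. Hence, on all our contours,
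\begin{equation}\label{eq:bounds}
\Big|\Big(\frac{\theta+z}{\theta-z}\Big)^{n/2}e^{-\theta^2z}\Big|\le Ce^{-c|z|^3},\qquad c|z|^2-C\le\theta^2\log|D(z)|\le|z|^2 .
\end{equation}
Pointwise, the first function tends to $e^{z^3/3}$, and $D(z)^{-\theta^2t}\to e^{tz^2}$.

Expand $U_1\cdots U_k$ according to the set $b_1<\dots<b_j$ of factors in which the integral term is chosen, and call the integration variables $v_1,\dots,v_j$. By \eqref{eq:bounds} there is cubic exponential decay in $z$ and in $v_j$. Each other $v_i$ carries the factor $D(v_i)^{-\theta^2(\hat t_{b_{i+1}}-\hat t_{b_i})}$, which has Gaussian decay.

All denominators are bounded away from zero, since the contours are separated and lie in $\operatorname{Re}z\ge1$. For the same reason,
\begin{equation}\label{eq:ratio}
\frac{1+|\kappa_a|}{|\kappa_a-z|}\le C(1+|z|),\qquad\frac{1+|\nu_a|}{|v-\nu_a|}\le C(1+|v|).
\end{equation}
The numerator has degree at most one in each $\xi_i$. So the remaining rational factor is bounded by a polynomial in $|z|,|v_1|,\dots,|v_j|$, uniformly in $\kappa$, $\nu$, $|\ep_b|\le1$ and the rearrangement $\xi$ of $\xi^0$.

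Consequently the kernels are bounded by $Ce^{-r-r'}$ and converge pointwise to $K$. By Hadamard's inequality the determinants are uniformly bounded and converge. By Cauchy's formula the same holds for their $\ep$-derivatives. The coordinates of $\xi^0$ are at mutual distance at least $\sqrt3/2$, so $\cd_\sigma$ is a combination of rearrangements with bounded coefficients.

Finally, $\operatorname{Re}\kappa\ge|\kappa|/2$ on every contour, so the exponential in \eqref{eq:f} dominates the Vandermonde factors. All bounds are locally uniform in $(t,x)$. Dominated convergence along convergent sequences of $(t,x)$ completes the proof.
\end{proof}

We also use two estimates of Basu, Ganguly and Zhang \cite[Theorems 4.1 and 4.2]{BGZ}, stated for weights of rate one. For cells with $v'-v=(a,b)$, put $\ell=a+b$ and $e(v,v')=(\sqrt a+\sqrt b)^2$. If $a/b$ lies in a fixed compact subset of $(0,\infty)$, each of the following has probability at least $1-Ce^{-cy}$.
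\begin{enumerate}
\item[(i)] Some path from $v$ to $v'$ stays within $\ell^{2/3}$ of the segment $[v,v']$ and has weight at least $e(v,v')-y\ell^{1/3}$, not counting its last cell.
\item[(ii)] For every $v''$ on the level of $v'$ and within $\ell^{2/3}$ of $v'$, the passage time from $v$ to $v''$ is at most $e(v,v'')+y\ell^{1/3}$.
\end{enumerate}

At position $t$ on the terminal line, $e\le2n-c\theta t^2$. Apply (ii) on unit intervals of positions with $y$ a small multiple of $t^2$, as long as the slope lies in $[1/100,100]$. The passage times to the remaining endpoints are bounded by those to $(n,\lceil n/100\rceil)$ and $(\lceil n/100\rceil,n)$, which are $(1.21+o(1))n$. After dividing the weights by $2\theta$, we obtain
\begin{equation}\label{eq:far}
\limsup_{n\to\infty}\pp\Big(\max_{|s-n/2|>R\theta^2}L_n(\{s\})-\theta^2>-cR^2\Big)\le Ce^{-cR^2}.
\end{equation}

The last lemma uses the notation of the proof of Theorem \ref{thm:conv}. Its construction by separate corridors is similar to one in \cite{BGHH}.

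\begin{lem}\label{lem:ext}
Consider either the lower row followed by the terminal line, or the terminal line followed by the upper row. With probability tending to one, the following holds for all choices of $k$ distinct cells on the first line with positions in $[-2R,2R]$. There are disjoint paths from these cells to the second line which leave the first line at once, change position by $O(\theta^{-0.55})$, and have centered weight at least $-C\theta^{-0.05}$, not counting their first cells.
\end{lem}

\begin{proof}
We work with weights of rate one. By a union bound we may assume that (i) holds with $y=\log^2n$ for all pairs of cells in $[1,n]^2$ with slope in $[1/2,2]$ and $\ell\ge\theta$.

Number the starting cells by increasing $p$, and put $d=\lceil\theta^{0.95}\rceil$ and $\gamma=\theta^{-0.55}$. Path $a$ first takes $(k+1-a)d$ steps in the $q$ direction. It then follows the ray along which $p-q$ decreases by $(k+1-a)\gamma$ per level. After $\ell$ levels, this ray differs in $p-q$ from the other rays by at least $(d+\gamma\ell)/2$.

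Cut the first $\theta^{1.7}$ levels of each ray into pieces of length of order $\theta^{1.4}$, and the rest into pieces of length of order $\theta^{1.7}$. On each piece use the path given by (i). The corridors have widths $O(\theta^{0.94})$ and $O(\theta^{1.14})$, while the corresponding gaps are at least of order $\theta^{0.95}$ and $\theta^{1.15}$. So the corridors are disjoint. Path $a$ also avoids the initial segment of path $b$: for $b<a$ it has larger $p$, and for $b>a$ its corridor has smaller $p-q$.

Compared with a weight of $2$ per level, we lose $O(d)$ on the initial segments and $O(\gamma^2\theta^2)=O(\theta^{0.9})$ through the slopes. The fluctuations of the $O(\theta^{0.3})$ pieces cost $O(\theta^{0.3+0.57}\log^2n)$. Dividing by $2\theta$ gives the bound on the weight. The change in position is $O(\gamma)$.
\end{proof}

\end{document}
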